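\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[itemize]{label=---}
\usepackage[margin=2cm]{geometry}

\newcommand{\id}{\mathord{\mathrm{id}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qTr}{\operatorname{qTr}}
\newcommand{\qtr}{\operatorname{qtr}}
\newcommand{\qdim}{\operatorname{dim}_q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cred}[1]{C^*_r(#1)}
\newcommand{\Probc}{\operatorname{Prob}^c}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Unique stationarity and boundary actions]{Unique stationarity and boundary actions of \\ free unitary quantum groups: a counting proof}
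\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Anderson-Sackaney and Vergnioux that the Gromov boundary of the free unitary quantum group $\F U_F$ carries a unique stationary state for the nearest neighbour random walk. The proof consists in counting words. It provides an exponential estimate in norm and applies whenever $F$ is not a multiple of a $2\times 2$ unitary matrix, whereas the original one requires $F$ to have size at least $3$. The same idea shows directly that the action on the Gromov boundary is a boundary action. We also give a direct proof of their general result that a strongly $C^*$-faithful boundary action forces Powers' averaging property and $C^*$-simplicity.
\end{abstract}

\maketitle

\section{Introduction}

An action of a discrete group $G$ on a compact space is a boundary action when every probability measure can be pushed by $G$ arbitrarily close to every point mass \cite{F73}. Such actions govern the ideal structure of $\Cred G$. By a theorem of Kalantar and Kennedy \cite{KK17}, this algebra is simple exactly when $G$ has a topologically free boundary action. By work of Haagerup \cite{H16} and Kennedy \cite{K20}, this is also equivalent to the averaging property (PAP) that Powers had established for free groups \cite{P75}. The model example is a free group acting on its space of infinite reduced words. There the simple random walk has a single stationary measure, for an elementary reason: a long random word is unlikely to be almost entirely cancelled by a word chosen in advance, see \cite{DM61,F73}.

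\bigskip

For discrete \emph{quantum} groups, boundary actions were introduced in \cite{KKSV22}, where the Gromov boundary of the free orthogonal quantum groups \cite{VV07} was shown to be an example by means of unique stationarity. The Gromov boundary $C(\partial_G\F U_F)$ of the free unitary quantum groups was built by Vaes and Vander Vennet \cite{VVV10}. Habbestad, Hataishi and Neshveyev proved that it is a boundary for the Drinfeld double \cite[Theorem~3.21]{HHN22}. The corresponding statement for $\F U_F$ itself is due to Anderson-Sackaney and Vergnioux \cite{ASV24}, who also connected quantum boundary actions with the PAP. The purpose of this article is to simplify their proofs:
\begin{itemize}[nosep]
\item we derive the PAP from a strongly $C^*$-faithful boundary action by one separation argument,
\item we prove their main theorem, unique stationarity on $C(\partial_G\F U_F)$, by counting words,
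\item we check directly on the definition that $C(\partial_G\F U_F)$ is an $\F U_F$-boundary.
\end{itemize}
The three proofs use no result of \cite{ASV24}, and the last two are independent of the first.

\bigskip

The general result is the following one, which is \cite[Corollary~4.21]{ASV24}.

\medskip\noindent
{\bf Theorem~\ref{thm_PAP}.} \emph{A discrete quantum group which acts strongly $C^*$-faithfully on one of its boundaries has the PAP and is $C^*$-simple.}
\medskip

In \cite{ASV24} this is obtained by transferring strong $C^*$-faithfulness to the Furstenberg boundary, and by characterizing the PAP through boundary envelopes and equivariant ucp maps. We stay on the given boundary and adapt the argument used for groups by Haagerup \cite{H16}, see also \cite{BKKO17}: extend a functional to the crossed product, contract it, and use multiplicative domains.

\bigskip

We then turn to the main theorem. For $N\geq 3$, its first two assertions are \cite[Theorem~5.5 and Corollary~5.6]{ASV24}.

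\medskip\noindent
{\bf Theorems~\ref{thm_stationary} and~\ref{thm_boundary}.} \emph{Let $F\in GL_N(\C)$, $N\geq 2$, and assume that $F$ is not a multiple of a $2\times 2$ unitary matrix. Then $C(\partial_G\F U_F)$ has exactly one stationary state for the nearest neighbour quantum random walk, and it is an $\F U_F$-boundary. Moreover, the spherical averages of the translates of any element converge in norm to a scalar.}
\medskip

The proof of uniqueness in \cite{ASV24} combines an approximate formula for the boundary action, norm estimates for Woronowicz' modular matrices (this is where $N\geq 3$ is needed), a bound on the frequency of long alternating subwords, and a maximum principle excluding certain atoms of stationary states. The boundary property is then deduced using the complete isometry of the harmonic Poisson map \cite{VVV10} and a criterion from \cite{KKSV22}.

None of these ingredients appears below. Irreducible corepresentations of $\F U_F$ are words in two letters, and a word splits as a tensor product wherever a letter is repeated. Let $a$ be an element of the compactification which depends only on the first $k$ letters, and fix a word $z$. We observe that $a$ acts on $y\otimes z$ \emph{exactly} as it acts on $y$, for all but at most $2^kn$ of the $2^n$ words $y$ of length $n$. Each word carries at most a fraction $(2/3)^n$ of the quantum dimension of its sphere. Hence the exceptional words can be discarded, whatever $a$ does on them, and uniqueness follows.

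The splitting at repeated letters underlies the description of the boundary action in \cite{VVV10} and is also used in \cite[Section~5]{ASV24}. From the latter we borrow the idea of averaging over spheres. What is new is the count of exceptional words for fixed $z$, which makes the classical free group argument available.

\bigskip

The article is organized as follows. Section~2 fixes notation and states the facts that we quote. Section~3 treats strongly $C^*$-faithful actions of general discrete quantum groups. Section~4, which does not depend on Section~3, contains the proof of the main theorem.

\section{Preliminaries}

\subsection{Discrete quantum groups and their boundaries}

Our conventions are those of \cite{ASV24}, and we refer to \cite{NT13} for the general theory. Let $\G$ be a discrete quantum group and $I$ the set of classes of its irreducible unitary corepresentations. Then $\ell^\infty(\G)$ and $c_0(\G)$ are the $\ell^\infty$- and $c_0$-direct sums of the matrix algebras $B(H_x)$, $x\in I$, whose units are denoted $p_x$. An element $a = (a_x)_x\in\ell^\infty(\G)$ acts on the space $H_v$ of any finite-dimensional corepresentation $v$: if isometric intertwiners $V_i : H_{x_i}\to H_v$ decompose $v$ into irreducibles, the action is by $a_v = \sum_i V_ia_{x_i}V_i^*$. The coproduct is determined by
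\begin{displaymath}
  (p_y\otimes p_z)\Delta(a) = a_{y\otimes z} \qquad (y, z\in I).
\end{displaymath}

The quantum trace of $v$ is the positive form $\qTr_v(a) = \Tr(Q_va_v)$ on $\ell^\infty(\G)$, where $Q_v$ is Woronowicz' modular matrix. We put $\qdim v = \qTr_v(1)$ and $\qtr_v = \qTr_v/\qdim v$. For $x \in I$ we also regard $\qtr_x$ as a state on $B(H_x)$. We have $\qdim v = \qdim \bar v\geq \dim H_v$ and, writing $f*g = (f\otimes g)\Delta$,
\begin{equation}\label{eq_traces}
  \qTr_{v\oplus v'} = \qTr_v+\qTr_{v'}, \qquad \qTr_{v\otimes v'} = \qTr_v*\qTr_{v'}.
\end{equation}

\bigskip

A $\G$-$C^*$-algebra is for us a unital $C^*$-algebra $A$ with a unital $*$-homomorphism $\alpha : A\to M(c_0(\G)\otimes A)$ such that $(\id\otimes\alpha)\alpha = (\Delta\otimes\id)\alpha$ and $\alpha(A)(c_0(\G)\otimes 1)$ spans a dense subspace of $c_0(\G)\otimes A$. For $\nu\in A^*$ and $f\in\ell^1(\G) = c_0(\G)^*$ we put
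\begin{displaymath}
  \fP_\nu = (\id\otimes\nu)\alpha : A\to\ell^\infty(\G), \qquad f*\nu = (f\otimes\nu)\alpha \in A^*.
\end{displaymath}
We have $(f*g)*\nu = f*(g*\nu)$. If $f$ is a state, a state $\nu$ is \emph{$f$-stationary} when $f*\nu = \nu$. Following \cite{KKSV22}, $A$ is a \emph{$\G$-boundary} when the unital completely positive (ucp) map $\fP_\nu$ is completely isometric for every state $\nu$ on $A$.

\bigskip

The coefficients of the corepresentations $x\in I$ span a dense $*$-subalgebra $\C[\G]$ of $\Cred\G$. The Haar state $h$ is faithful on $\Cred\G$ and vanishes on the coefficients of non-trivial irreducibles. The direct sum of all $x\in I$ is the multiplicative unitary $W\in M(c_0(\G)\otimes\Cred\G)$. In the regular representation on $H = \ell^2(\G)$ it satisfies $\Delta(a) = W^*(1\otimes a)W$.

The crossed product $A\rtimes_r\G\subset M(K(H)\otimes A)$ is generated by $\alpha(A)$ and by $\Cred\G\otimes 1$, which we identify with $\Cred\G$. It is a $\G$-$C^*$-algebra for the adjoint action $\ad(c) = W^*(1\otimes c)W$, and
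\begin{equation}\label{eq_covariance}
  \ad\circ\,\alpha = (\Delta\otimes\id)\alpha = (\id\otimes\alpha)\alpha.
\end{equation}
In particular $\fP_\theta\circ\alpha = \fP_{\theta\circ\alpha}$ for every state $\theta$ on $A\rtimes_r\G$.

\subsection{The free unitary quantum groups and their boundary}\label{sec_FU}

Let $F\in GL_N(\C)$, $N\geq 2$. The discrete quantum group $\F U_F$ is the dual of the universal compact quantum group of \cite{VDW96}, generated by a unitary $N\times N$ matrix $u$ whose conjugate $F(u_{ij}^*)F^{-1}$ is unitary too. As in \cite{VVV10} we assume that $F$ is not a multiple of a $2\times 2$ unitary matrix. This is no restriction when $N\geq 3$.

By Banica's theorem \cite[Th\'eor\`eme~1]{B97}, $I$ is the free monoid on two letters $u$, $\bar u$. Conjugation reverses a word and exchanges the two letters, and
\begin{equation}\label{eq_fusion}
  x\otimes y \simeq \bigoplus_{x = x'c,\ y = \bar cy'} x'y',
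\end{equation}
where the word $c$ may be empty. In particular $x\otimes y\simeq xy$ if $y$ begins with the last letter of $x$. We write $|x|$ for the length of $x$ and $I_n$ for the set of words of length $n$.

Choose isometric intertwiners $V_{x,y} : H_{xy}\to H_x\otimes H_y$, which are unique up to a phase, and define ucp maps
\begin{displaymath}
  \psi_{x,xy} : B(H_x)\to B(H_{xy}), \quad b\mapsto V_{x,y}^*(b\otimes 1)V_{x,y}.
\end{displaymath}
We quote from \cite[Section~3]{VVV10} the construction of the boundary, and nothing else. The maps above satisfy $\psi_{xy,xyz}\circ\psi_{x,xy} = \psi_{x,xyz}$. The set
\begin{displaymath}
  B = \Big\{a\in\ell^\infty(\F U_F) : \lim_{k\to\infty}\ \sup_{|x|\geq k,\ y\in I}\|a_{xy}-\psi_{x,xy}(a_x)\| = 0\Big\}
\end{displaymath}
is a unital $C^*$-algebra containing $c_0(\F U_F)$. The coproduct restricts to an action of $\F U_F$ on $B$, which descends to the \emph{Gromov boundary} $C(\partial_G\F U_F) = B/c_0(\F U_F)$. States on the boundary will be regarded as states on $B$.

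For $k\geq 1$ consider the subspace
\begin{displaymath}
  B_k = \{a\in\ell^\infty(\F U_F) : a_{xy} = \psi_{x,xy}(a_x) \text{ for all } x,y\in I \text{ with } |x|\geq k\} \subset B.
\end{displaymath}
The increasing union of the $B_k$ is dense in $B$. Indeed, given $a\in B$, keep $a_x$ for $|x|<k$ and replace $a_{xy}$ by $\psi_{x,xy}(a_x)$ for $|x| = k$, $y\in I$. This produces an element of $B_k$, which tends to $a$ as $k\to\infty$. Note also that $B$ contains the central projections $\pi_w = \sum_{y\in I}p_{wy}$, $w\in I$, and that distinct words of equal length give orthogonal projections.

\section{Strong $C^*$-faithfulness and the Powers averaging property}

In this section $\G$ is any discrete quantum group. Let $\Probc(\G)$ be the convex set of states on $\ell^\infty(\G)$ supported on finitely many blocks. For $f\in\Probc(\G)$ and $x\in\Cred\G$ put $x*f = (f\otimes\id)\ad(x)$. The next two notions come from \cite{ASV24}.

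\begin{defn}
  $\G$ has the {\bf PAP} if $\inf_{f\in\Probc(\G)}\|x*f-h(x)1\| = 0$ for all self-adjoint $x\in\Cred\G$.
\end{defn}

\begin{defn}\label{def_faithful}
  An action $\alpha$ of $\G$ on $A$ is {\bf strongly $C^*$-faithful} if, whenever $\eta>0$ and $p$ is a finite sum of distinct projections $p_w$ with $w\in I$ non-trivial, one can find $k\geq 1$ and a positive $b\in A\otimes M_k(\C)$ of norm $1$ with $\|(p\otimes b)(\alpha\otimes\id)(b)\|\leq\eta$.
\end{defn}

We first isolate a computation which also occurs in the proof of \cite[Theorem~4.20]{ASV24}.

\begin{lem}\label{lem_compression}
  Let $\alpha$ be strongly $C^*$-faithful, $x\in\C[\G]\cap\ker h$ and $\varepsilon>0$. There are $k\geq 1$ and a positive $b\in A\otimes M_k(\C)$ of norm $1$ such that $c = (\alpha\otimes\id)(b)$ satisfies $\|c(x\otimes 1)c\|\leq\varepsilon$ in $(A\rtimes_r\G)\otimes M_k(\C)$.
\end{lem}

\begin{proof}
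  Write $x = (\varphi\otimes\id)(W)$, where $\varphi\in\ell^1(\G)$ is supported on a projection $p$ as in Definition~\ref{def_faithful}. Take the element $b$ associated with $p$ and some $\eta>0$ such that $\eta\|\varphi\|\leq\varepsilon$. By~\eqref{eq_covariance},
  \begin{displaymath}
    (p\otimes c)(W\otimes 1)(1\otimes c) = (W\otimes 1)\cdot(\id\otimes\alpha\otimes\id)\big[(\alpha\otimes\id)(b)\,(p\otimes b)\big].
  \end{displaymath}
  The right-hand side has norm at most $\eta$, and applying $\varphi$ to the first leg of the left-hand side gives $c(x\otimes 1)c$.
\end{proof}

\begin{thm}\label{thm_PAP}
  Suppose that $\G$ acts strongly $C^*$-faithfully on a $\G$-boundary $A$. Then $\G$ has the PAP, and $\Cred\G$ is simple.
\end{thm}

\begin{proof}
  The maps $x\mapsto x*f$ are unital contractions, so it is enough to show that $\delta = \inf_f\|x*f\|$ vanishes for every $x\in\C[\G]\cap\ker h$. Suppose that $\delta>0$. The elements $x*f$ form a convex subset of $A\rtimes_r\G$. By Hahn--Banach there is a functional $\mu$ of norm $1$ on $A\rtimes_r\G$ such that $\re f(\fP_\mu(x)) = \re\mu(x*f)\geq\delta$ for all $f\in\Probc(\G)$. In other words,
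  \begin{displaymath}
    \re\fP_\mu(x)\geq\delta 1 \quad\text{in } \ell^\infty(\G).
  \end{displaymath}
  Write $\mu = \sum_{j=1}^4\lambda_j\theta_j$ with states $\theta_j$ and scalars $|\lambda_j|\leq 1$, and put $\theta = \frac14\sum_j\theta_j$.

  Take $b$ and $c$ from Lemma~\ref{lem_compression} with $\varepsilon = \delta/5$. Since $A$ is a $\G$-boundary, the positive element $(\fP_\theta\otimes\id)(c) = (\fP_{\theta\circ\alpha}\otimes\id)(b)$ has norm $1$. Let $g$ be a state on $\ell^\infty(\G)\otimes M_k(\C)$ which takes the value $1$ on it. The four states $\phi_j = g\circ(\fP_{\theta_j}\otimes\id)$ satisfy $\frac14\sum_j\phi_j(c) = 1$. As $0\leq c\leq 1$, this forces $\phi_j(c) = 1$ and $\phi_j((1-c)^2) = 0$ for each $j$. By Cauchy--Schwarz we get $\phi_j(x\otimes 1) = \phi_j(c(x\otimes 1)c)$, whence the contradiction
  \begin{displaymath}
    \delta\leq\re g(\fP_\mu(x)\otimes 1) = \re\sum_{j=1}^4\lambda_j\phi_j(x\otimes 1)\leq\frac{4\delta}{5}.
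  \end{displaymath}

  Finally, a non-zero closed two-sided ideal $J$ of $\Cred\G$ contains some $x\geq 0$ with $h(x) = 1$. Each $x*f$ is a finite sum of elements of $\C[\G]\,x\,\C[\G]$, hence lies in $J$. The PAP then gives $1\in J$.
\end{proof}

\section{Unique stationarity on the boundary of $\F U_F$}

We keep the notation of Section~\ref{sec_FU}. Consider the ``spheres'' $v_n = \bigoplus_{y\in I_n}y$ and put
\begin{displaymath}
  d_n = \qdim v_n, \qquad \qTr_n = \qTr_{v_n}, \qquad \qtr_n = \frac{\qTr_n}{d_n} = \sum_{y\in I_n}\frac{\qdim y}{d_n}\,\qtr_y.
\end{displaymath}
The nearest neighbour quantum random walk is the one given by the state $\qtr_1 = \frac12(\qtr_u+\qtr_{\bar u})$.

Our first lemma says that a repeated letter protects the beginning of a word, unless everything after the repetition is cancelled.

\begin{lem}\label{lem_protect}
  Let $a\in B_k$, let $x$ be a word of length at least $k$, and let $w$ be a word beginning with the last letter of $x$. If $z\in I$ does not begin with $\bar w$, then $a_{xw\otimes z} = a_{xw}\otimes 1$.
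\end{lem}

\begin{proof}
  For any word $t$ beginning with the last letter of $x$, the intertwiner $V_{x,t}$ is unitary, so that
  \begin{equation}\label{eq_split}
    a_{x\otimes t} = V_{x,t}\,\psi_{x,xt}(a_x)\,V_{x,t}^* = a_x\otimes 1.
  \end{equation}
  Taking direct sums, we get $a_{x\otimes v} = a_x\otimes 1$ for every corepresentation $v$ whose irreducible summands all begin with that letter. This applies to $v = w$. It applies to $v = w\otimes z$ as well: by~\eqref{eq_fusion} its summands are words $w'z'$ with $w = w'c$, $z = \bar cz'$, and $w'$ is non-empty because $z$ does not begin with $\bar w$. Thus
  \begin{displaymath}
    a_{x\otimes w\otimes z} = a_x\otimes 1\otimes 1 = a_{x\otimes w}\otimes 1,
  \end{displaymath}
  and it remains to use the equivalence $x\otimes w\simeq xw$.
\end{proof}

Very few words escape this lemma.

\begin{lem}\label{lem_count}
  Let $a\in B_k$, $n\geq k$ and $z\in I$. There are at most $2^kn$ words $y\in I_n$ such that $a_{y\otimes z}\neq a_y\otimes 1$.
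\end{lem}

\begin{proof}
  Write $y = y_1\cdots y_n$ as a product of letters. Let $j$ be the least index such that $k\leq j<n$ and $y_j = y_{j+1}$, or $j = n$ if there is none. Put $x = y_1\cdots y_j$ and $w = y_{j+1}\cdots y_n$. If $z$ does not begin with $\bar w$, then $w$ is non-empty and Lemma~\ref{lem_protect} gives $a_{y\otimes z} = a_y\otimes 1$.

  If $z$ begins with $\bar w$, which includes the case $j=n$, then $y$ is determined by $j$ and $y_1\cdots y_k$. Indeed the letters $y_k,\ldots,y_j$ alternate, and $\bar w$ is the prefix of $z$ of length $n-j$. This leaves at most $2^k(n-k+1)\leq 2^kn$ possibilities.
\end{proof}

We also need two properties of spheres. The recursion behind them is the one recorded at the beginning of \cite[Section~5]{ASV24}.

\begin{lem}\label{lem_spheres}
  For all $n\geq 0$ the following hold.
  \begin{enumerate}[nosep]
  \item A $\qtr_1$-stationary state on $B$ is $\qtr_n$-stationary.
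  \item We have $\qdim y\leq (2/3)^nd_n$ for all $y\in I_n$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $D = \qdim u\geq 2$, so that $d_0 = 1$ and $d_1 = 2D$. For $n\geq 1$, the fusion rules give $v_1\otimes v_n\simeq v_{n+1}\oplus v_{n-1}\oplus v_{n-1}$. Hence by~\eqref{eq_traces}
  \begin{displaymath}
    \qTr_{n+1} = \qTr_1*\qTr_n-2\qTr_{n-1}, \qquad d_{n+1} = 2Dd_n-2d_{n-1}.
  \end{displaymath}

  1. If $\nu$ is $\qtr_1$-stationary, the identity $\qTr_n*\,\nu = d_n\nu$ holds for $n = 1$, and for $n = 0$ since $\qTr_0$ is the counit. It follows for all $n$ by induction.

  2. We have $d_n\geq\frac32Dd_{n-1}$ for all $n \geq 1$. This is clear for $n = 1$, and if it holds for $n$ then $2d_{n-1}\leq\frac23d_n\leq\frac12Dd_n$, so that it holds for $n+1$. Therefore $d_n\geq(3D/2)^n$. On the other hand $\qdim y\leq D^n$, because $y$ is contained in the tensor product of its letters.
\end{proof}

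\begin{thm}\label{thm_stationary}
  There is exactly one $\qtr_1$-stationary state $\omega$ on $C(\partial_G\F U_F)$. For every $a\in B$ we have $\qtr_n(a)\to\omega(a)$, and $(\qtr_n\otimes\id)\Delta(a)\to\omega(a)1$ in norm. More precisely, for $a\in B_k$ and $n\geq k$,
  \begin{equation}\label{eq_main}
    \big\|(\qtr_n\otimes\id)\Delta(a)-\qtr_n(a)1\big\|\leq 2^{k+1}n\,(2/3)^n\,\|a\|.
  \end{equation}
\end{thm}

\begin{proof}
  The component at $z\in I$ of the element to be estimated in~\eqref{eq_main} is
  \begin{displaymath}
    \sum_{y\in I_n}\frac{\qdim y}{d_n}\,(\qtr_y\otimes\id)(a_{y\otimes z}-a_y\otimes 1).
  \end{displaymath}
  By Lemma~\ref{lem_count} at most $2^kn$ terms are non-zero, and by Lemma~\ref{lem_spheres} each has norm at most $2(2/3)^n\|a\|$. Taking the supremum over $z$ proves~\eqref{eq_main}. By density, $\|(\qtr_n\otimes\id)\Delta(a)-\qtr_n(a)1\|\to 0$ for all $a\in B$.

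  Let $\nu$ be a $\qtr_1$-stationary state and $a\in B$. By Lemma~\ref{lem_spheres},
  \begin{displaymath}
    \nu(a)-\qtr_n(a) = \nu\big((\qtr_n\otimes\id)\Delta(a)-\qtr_n(a)1\big)\longrightarrow 0.
  \end{displaymath}
  Thus $\nu(a) = \lim_n\qtr_n(a)$, which proves uniqueness. A stationary state exists, by the Markov--Kakutani theorem applied to the weak$^*$ continuous affine map $\nu\mapsto\qtr_1*\,\nu$ on the state space of $C(\partial_G\F U_F)$. Calling it $\omega$, we obtain both convergence statements.
\end{proof}

The harmonic state of \cite{VVV10} for this random walk is stationary, so it coincides with $\omega$. The boundary property needs no random walk at all: Lemma~\ref{lem_protect} and the pigeonhole principle suffice.

\begin{thm}\label{thm_boundary}
  $C(\partial_G\F U_F)$ is an $\F U_F$-boundary.
\end{thm}

\begin{proof}
  Let $\nu$ be a state on $C(\partial_G\F U_F)$ and $a\in B_k\otimes M_m(\C)$. We apply all maps, as well as Lemma~\ref{lem_protect}, entrywise. The class of $a$ in $C(\partial_G\F U_F)\otimes M_m(\C)$ has norm at most $\sup_{|x|\geq k}\|a_x\|$. Since $\fP_\nu$ is completely contractive and the union of the $B_k$ is dense in $B$, it suffices to prove that $\|\fP_\nu(a)\|\geq\|a_x\|$ whenever $|x|\geq k$.

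  Fix such an $x$, and $l\geq 1$. There are $2^l$ words $w$ of length $l+1$ beginning with the last letter of $x$. The projections $\pi_{\bar w}$ are pairwise orthogonal, so one of these words satisfies $\nu(\pi_{\bar w})\leq 2^{-l}$. Consider
  \begin{displaymath}
    X = (p_{xw}\otimes 1)\Delta(a)-a_{xw}\otimes 1\in M_m\big(B(H_{xw})\otimes B\big).
  \end{displaymath}
  Lemma~\ref{lem_protect} says that $X = X(1\otimes\pi_{\bar w})$. Since $\pi_{\bar w}$ is central, $\nu(\,\cdot\,\pi_{\bar w})$ is a positive form of norm at most $2^{-l}$, and therefore
  \begin{displaymath}
    \|\fP_\nu(a)_{xw}-a_{xw}\| = \|(\id\otimes\nu)(X)\|\leq 2^{1-l}\|a\|.
  \end{displaymath}
  By~\eqref{eq_split} we have $\|a_{xw}\| = \|a_x\|$. Hence $\|\fP_\nu(a)\|\geq\|a_x\|-2^{1-l}\|a\|$, and we let $l\to\infty$.
\end{proof}

\begin{rem}
  The assumption on $F$ was used only to quote the construction of the boundary from \cite{VVV10}. The estimate~\eqref{eq_main}, read in $\ell^\infty(\F U_F)$, holds with the same proof for every $F\in GL_N(\C)$, $N\geq 2$.
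\end{rem}

\begin{rem}
  The action of $\F U_F$ on its Gromov boundary is strongly $C^*$-faithful by \cite[Proposition~4.15]{ASV24}, a separate result which we have neither used nor reproved. Together with it, Theorems~\ref{thm_PAP} and~\ref{thm_boundary} give the dynamical proof, proposed in \cite{ASV24}, of Banica's theorem \cite{B97} that $\F U_F$ is $C^*$-simple. This proof now also covers the non-unimodular case with $N = 2$.
\end{rem}

\end{document}
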